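\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Harm}{\mathfrak{Harm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}

\title{Special representations and harmonic cochains:\\ a short proof by lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a non-archimedean local field of any characteristic. A theorem of Y.~A\"it Amrane identifies de Shalit's harmonic cochains on the Bruhat-Tits building of $GL_{n+1}(K)$ with the duals of the special representations, in every degree and with arbitrary coefficients. We give a short self-contained proof. It uses sums and intersections of lattices and one identity in an exterior algebra. It needs neither computations in the Weyl group nor the parahoric presentation of the special representations.
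\end{abstract}

\section*{Introduction}

Fix a non-archimedean local field $K$ and an integer $n\geq 1$, and put $G=GL_{n+1}(K)$. For $I\subseteq\{1,\ldots,n\}$, write $P_I$ for the subgroup generated by the upper triangular matrices and the transpositions $(i,i+1)$, $i\in I$. Given a commutative ring $M$ and $0\leq k\leq n$, put $J_k=\{1,\ldots,n-k\}$ and form the special representation
$$
\Sp^k(M)=\frac{C^\infty(G/P_{J_k},M)}{\sum_{j=n-k+1}^{n}C^\infty(G/P_{J_k\cup\{j\}},M)},
$$
where $C^\infty$ stands for locally constant functions. If $L$ is an $M$-module with a linear action of $G$, write $\Harm^k(M,L)$ for the module of $L$-valued harmonic $k$-cochains on the Bruhat-Tits building (Definition \ref{harm}).

Both objects describe the cohomology of Drinfeld's space $\Omega^{(n+1)}$, obtained by removing the $K$-rational hyperplanes from $\mathbb P^n$. For $n=1$ this goes back to Drinfeld \cite{Dr}. For general $n$, and for every cohomology theory $H^\bullet(\,\cdot\,,\mathcal F)$ obeying their axioms, P.~Schneider and U.~Stuhler \cite[\S4, Cor.~17]{SS} found a $G$-isomorphism
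\begin{equation}\label{SS}
H^k(\Omega^{(n+1)},\mathcal F)\cong \Hom_\Z(\Sp^k(\Z),L),\qquad L=H^0(\mathrm{Spec}(K),\mathcal F).
\end{equation}
When $K$ has characteristic zero, E.~de Shalit \cite{dS} used residues to identify the de Rham cohomology with $\Harm^k(\Z,K)$; the two descriptions are compared in \cite{AdS}. Then Y.~A\"it Amrane \cite{AA} related harmonic cochains directly to special representations, with no restriction on $K$, $M$ or $L$. His theorem is the one we prove.

\medskip\noindent
{\bf Theorem \ref{main}} (A\"it Amrane). {\it For all $K$, $M$, $L$ as above and $0\leq k\leq n$, there is an explicit $G$-equivariant isomorphism}
$$
\Hom_M(\Sp^k(M),L)\cong\Harm^k(M,L).
$$

Composing it with (\ref{SS}) recovers his application.

\medskip\noindent
{\bf Corollary.} {\it In the situation of (\ref{SS}), the $G$-modules $H^k(\Omega^{(n+1)},\mathcal F)$ and $\Harm^k(\Z,L)$ are isomorphic.}
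\medskip

The proof in \cite{AA} extends an argument of Schneider and Teitelbaum \cite{ST} for $k=n$. It starts from the presentation of $C^\infty(G/P_{J_k},M)$ by parahoric subgroups given in \cite[\S4]{SS}. Two long computations with Bruhat and Iwasawa cells follow, one for each direction of the isomorphism. There are later treatments of the extreme degrees: see \cite{Ge} for $k=1$, and \cite{AA2} for the top degree and other split groups. Related results on coefficient systems are in \cite{GK,Ol}. We know of no proof other than \cite{AA} that covers all degrees and all coefficients.

The simplification comes from two observations. First, the position of a flag relative to a cell is recorded by a word, and in $\Sp^k(M)$ these words behave like exterior products. The function attached to a cell becomes the oriented volume of a simplex, which is visibly an alternating cocycle. Second, the harmonicity relations obtained in this way already hold on the finite flag space at a single vertex. They can therefore be used again for the inverse map, and the second computation disappears. What remains is to glue measures given on finite flag spaces.

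Several ingredients are borrowed. The sets $U(\si)$ below are the sets used in \cite{AA}, written without coordinates, and the use of (HC1) to reduce (HC2) and (HC3) to the last vertex also comes from there. Exterior algebras attached to cells occur in \cite{dS}, as Orlik-Solomon algebras. Propositions \ref{span} and \ref{glue} are in substance the presentation of Schneider and Stuhler, and the operators $T_i$ are a lattice form of Hecke operators appearing in it. We prove both propositions, so the proof of the theorem quotes no result from these papers.

Section 1 introduces the partitions of the flag space that we need. Section 2 gives the definitions, the gluing statement and the harmonicity relations. Section 3 deduces the theorem.

\section{Bruhat-Tits building and partitions of the flag space}

\subsection{Bruhat-Tits building}

Let $O$ be the ring of integers of $K$, $\pi$ a uniformizer and $\kappa=O/\pi O$. The group $G$ acts on the space $V=K^{n+1}$ of row vectors by $g\cdot u=ug^{-1}$. A lattice is a finitely generated $O$-submodule spanning $V$. Until Theorem \ref{main} we assume $1\leq k\leq n$.

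\medskip\noindent
{\bf Pointed cells.} The vertices of the building are the homothety classes $[\La]$ of lattices. A pointed $r$-cell is a chain of lattices
\begin{equation}\label{cell}
(\La_0\supsetneq\La_1\supsetneq\cdots\supsetneq\La_r\supsetneq\La_{r+1}=\pi\La_0),
\end{equation}
up to a common homothety. We also write it $(v_0,\ldots,v_r)$, where $v_j=[\La_j]$, and say that it is pointed at $v_0$. The underlying set of vertices is an $r$-cell. It is cyclically ordered and can be pointed at any of its vertices. A cell $\si$ is {\it adjacent} to a lattice $\La$ if $\si\cup\{[\La]\}$ is a cell; this includes the case $[\La]\in\si$.

\medskip\noindent
{\bf Flags and balls.} We identify $G/P_{J_k}$ with the compact space $X$ of flags
$$
F=(F_1\subset\cdots\subset F_k)\ \text{ in } V,\qquad \dim F_i=i,
$$
and we set $F_0=0$, $F_{k+1}=V$. The projection to $G/P_{J_k\cup\{n+1-i\}}$ forgets $F_i$.

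Given a lattice $\La$, let $\overline W$ be the image of $\La\cap W$ in $\La/\pi\La$, for any subspace $W\subseteq V$. It has the same dimension as $W$. The reduction $F\mapsto\overline F$ is a locally constant map from $X$ onto the finite set of flags of the same type in $\La/\pi\La$. Its fibres are the {\it $\La$-balls}, and $B(\La,F)$ denotes the one containing $F$.

\medskip\noindent
{\bf The operators $T_i$.} A flag $F$ defines inclusion-preserving operators on lattices,
$$
T_i\La=T_i^F\La=(\La\cap F_i)+\pi\La\qquad(0\leq i\leq k+1).
$$
Thus $T_0\La=\pi\La$ and $T_{k+1}\La=\La$. The lattice $T_i\La$ is the inverse image of $\overline{F_i}$ in $\La$, so it depends only on the $\La$-ball of $F$. For $i\leq j$ and $m\geq0$ the modular law gives
\begin{equation}\label{commute}
\begin{gathered}
T_iT_j\La=(\La\cap F_i)+\pi(\La\cap F_j)+\pi^2\La=T_jT_i\La,\\
T_i^m\La=(\La\cap F_i)+\pi^m\La .
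\end{gathered}
\end{equation}
We call {\it minimal} the pointed $k$-cells
$$
\si(\La,F)=(\La\supsetneq T_k\La\supsetneq\cdots\supsetneq T_1\La\supsetneq\pi\La).
$$
They are exactly those with $\dim_\kappa\La_j/\La_{j+1}=1$ for $1\leq j\leq k$. The minimal cells pointed at $[\La]$ are in bijection with the $\La$-balls.

\medskip\noindent
{\bf The sets $U(\si)$.} For a pointed $k$-cell $\si=(\La_0\supsetneq\cdots\supsetneq\La_k\supsetneq\pi\La_0)$, put
\begin{equation}\label{U}
U(\si)=\{F\in X:\ \La_0\cap F_i\subseteq\La_{k+1-i}\ \text{ for } 1\leq i\leq k\}.
\end{equation}
Clearly $U(g\si)=gU(\si)$ for $g\in G$, and $U(\si(\La,F))=B(\La,F)$.

\subsection{The partition by words}

Let $\tau$ be a cell, written as in (\ref{cell}). Its {\it arcs} are the $r+1$ pairs $a=(\La_j,\La_{j+1})$, taken up to homothety. They do not depend on the pointing, and they join the vertices of $\tau$ into an oriented circle. For distinct vertices $v,v'$, the {\it path} from $v$ to $v'$ is the set of arcs met in going forward from $v$ to $v'$.

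For a subspace $W\subseteq V$ and an arc $a=(\La_j,\La_{j+1})$, put
$$
d_a(W)=\dim_\kappa\,(\La_j\cap W)/(\La_{j+1}\cap W).
$$
This is the dimension of the image of $\La_j\cap W$ in $\La_j/\La_{j+1}$, so it is non-decreasing in $W$. Moreover $\sum_a d_a(W)=\dim W$. In passing from $F_{i-1}$ to $F_i$, for $1\leq i\leq k$, exactly one of the $d_a$ therefore changes, and it increases by $1$. Call the corresponding arc $a_i$. The sequence $(a_1,\ldots,a_k)$ is the {\it $\tau$-word} of $F$. By construction,
\begin{equation}\label{count}
d_a(F_i)\ \text{ is the number of occurrences of $a$ among } a_1,\ldots,a_i.
\end{equation}

\begin{lem}\label{words}
Let $\tau$ be a cell.
\begin{enumerate}
\item If $[\La]\in\tau$, the $\tau$-word is constant on each $\La$-ball.
\item Let $\si=(v_0,\ldots,v_k)$ be a pointed $k$-cell with vertices in $\tau$. A flag with $\tau$-word $(a_1,\ldots,a_k)$ lies in $U(\si)$ if and only if, for every $i$, the arc $a_i$ is on the path from $v_{k+1-i}$ to $v_0$.
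\end{enumerate}
In particular, $U(\si)$ is a union of $\La$-balls whenever $\si$ is adjacent to $\La$.
\end{lem}

\begin{proof}
1. Write $\tau$ as in (\ref{cell}) with $\La_0=\La$. Then $(\La_j\cap W)/(\pi\La\cap W)=\overline W\cap(\La_j/\pi\La)$, so the $d_a(W)$ depend only on $\overline W$.

2. Write $\tau$ as in (\ref{cell}) with $[\La_0]=v_0$. The inclusion $\La_0\cap F_i\subseteq\La_j$ means that $d_a(F_i)=0$ for all arcs $a$ from $[\La_0]$ to $[\La_j]$. By (\ref{count}), the $i$-th condition defining $U(\si)$ thus says that $a_1,\ldots,a_i$ all lie on the path from $v_{k+1-i}$ to $v_0$. These paths grow with $i$, which gives the assertion.
\end{proof}

\subsection{Partitions by balls}

We say that $\La'$ is an {\it $F$-step} from $\La$ if
$$
T_i^F\La\subseteq\La'\subseteq T_{i+1}^F\La\quad\text{for some } 0\leq i\leq k.
$$
In that case $\si(\La,F)$ is adjacent to $\La'$, so by Lemma \ref{words}
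\begin{equation}\label{union}
B(\La,F)\ \text{ is a union of $\La'$-balls.}
\end{equation}

\begin{lem}\label{connected}
Fix $F\in X$. The equivalence relation $\sim$ on lattices generated by $F$-steps has a single class.
\end{lem}

\begin{proof}
We show by descending induction on $i$ that $\La\cap F_i=\La'\cap F_i$ implies $\La\sim\La'$. The case $i=k+1$ is trivial, and the case $i=0$ is the lemma.

Let $i\leq k$. Comparing both lattices with $\La\cap\La'$, we may assume $\La'\subseteq\La$. Passing through the lattices $\La'+\pi^m\La$, we may also assume $\pi\La\subseteq\La'$. Then $T_i\La\subseteq\La'$, so $\La''=\La'\cap T_{i+1}\La$ is an $F$-step from $\La$. Since $\La''\cap F_{i+1}=\La'\cap F_{i+1}$, the induction hypothesis gives $\La''\sim\La'$.
\end{proof}

We now let the lattice vary with the flag. A {\it tiling} is a map $\la$ from $X$ to the set of lattices which is constant on $B(\la(F),F)$ for every $F$. These balls are its {\it tiles}. They partition $X$, and there are finitely many of them by compactness. A lattice $\La$, viewed as a constant map, is a tiling.

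Let $\la$ be a tiling and $\la'$ any map from $X$ to lattices. We write $\la\to\la'$ if $\la'$ is constant on each tile of $\la$ and $\la'(F)$ is an $F$-step from $\la(F)$ for every $F$. The operators $T_j$ act on maps by $(T_j\la)(F)=T_j^F(\la(F))$, and they commute by (\ref{commute}).

\begin{lem}\label{tilings}
Let $\la$ be a tiling.
\begin{enumerate}
\item If $\la\to\la'$, then $\la'$ is a tiling, and its partition refines that of $\la$.
\item We have $\la\to T_j\la$ for $0\leq j\leq k+1$.
\item If $\la\to\la'$, then $T_j\la\to T_j\la'$ for $1\leq j\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion 1 follows from (\ref{union}). Assertion 2 holds because $T_j^F\La$ depends only on the $\La$-ball of $F$.

For 3, note that $T_j^F$ preserves inclusions and commutes with every $T_i^F$, so it takes $F$-steps to $F$-steps. It remains to see that $T_j\la'$ is constant on the tiles of $T_j\la$. By 1 and 2, each such tile lies in a tile $B$ of $\la$, and all the maps $T_iT_j\la$ are constant on it. Let $\La,\La'$ be the values of $\la,\la'$ on $B$. Since $T_{i+1}\La/T_i\La$ has dimension one for $i<k$, there are only two cases.
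\begin{itemize}
\item $\La'=T_i\La$ for some $i$. Then $T_j\la'=T_iT_j\la$ on $B$.
\item $T_k\La\subseteq\La'\subseteq\La$. Then $\La'\cap F_j=\La\cap F_j$ for $F\in B$, and $\pi^2\La\subseteq\pi\La'$. By (\ref{commute}), $T_j\la'=T_jT_j\la+\pi\La'$ on $B$.
\end{itemize}
In both cases $T_j\la'$ is constant on the tile in question.
\end{proof}

\section{Harmonic cochains and special representations}

From here on $M$ is a commutative ring with trivial $G$-action, and $L$ is an $M$-module with a linear $G$-action. Linear always means $M$-linear.

\subsection{Harmonic cochains}

\begin{defi}[{\cite[Def.~3.1]{dS}, \cite{AA}}]\label{harm}
A harmonic $k$-cochain is a function $\h$ from the pointed $k$-cells to $L$ satisfying the relations below. In the first three, $\si=(v_0,\ldots,v_k)$ is any pointed $k$-cell, with lattices $\La_j$ as in (\ref{cell}).
\begin{description}
\item[(HC1)] $\h(v_0,\ldots,v_k)=(-1)^k\,\h(v_1,\ldots,v_k,v_0)$.
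\item[(HC2)] For $1\leq j\leq k$: $\sum\h(\si')=0$, where $\si'$ runs over the cells obtained from $\si$ by replacing $\La_j$ with a lattice $\La'_j$ between $\La_{j-1}$ and $\La_{j+1}$ such that $\dim_\kappa\La'_j/\La_{j+1}=\dim_\kappa\La_j/\La_{j+1}$.
\item[(HC3)] For $0\leq j\leq k$: $\h(\si)=\sum\h(\si')$, where $\si'$ runs over the cells obtained from $\si$ by replacing $\La_j$ with a lattice $\La'_j$ such that $\La_j\supseteq\La'_j\supset\La_{j+1}$ and $\dim_\kappa\La'_j/\La_{j+1}=1$.
\item[(HC4)] For every pointed $(k+1)$-cell $\tau=(v_0,\ldots,v_{k+1})$,
$$
\sum_{j=0}^{k+1}(-1)^j\,\h(v_0,\ldots,\widehat{v_j},\ldots,v_{k+1})=0.
$$
\end{description}
For $k=0$ only (HC4) is imposed. These functions, or equivalently their linear extensions to the free $M$-module on the pointed $k$-cells, form the module $\Harm^k(M,L)$. The group acts by $(g\h)(\si)=g\,\h(g^{-1}\si)$.
\end{defi}

\begin{rem}
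In the language of \cite{AA}, the sum in (HC2) is over the cells of a given type having a given pointed face. The arXiv version of \cite{AA} prints $\La_j\supsetneq\La'_j$ in (HC3) and ends the sum in (HC4) at $k$. Both are misprints: the first would force $\h=0$, and the proofs there sum up to $k+1$.
\end{rem}

\subsection{Special representations}

Put $C=C^\infty(X,M)$. For $1\leq i\leq k$, let $C^{(i)}\subseteq C$ consist of the functions that do not depend on $F_i$. Then
$$
\Sp^k(M)=C/D,\qquad D=\sum_{i=1}^kC^{(i)}.
$$
For a tiling $\la$, let $C_\la\subseteq C$ consist of the functions constant on each tile. It is free on the characteristic functions $\one_B$ of the tiles. In particular, for a lattice $\La$, the module $C_\La$ is that of all functions on the finite flag space of $\La/\pi\La$. We put
$$
D_\La=\sum_{i=1}^k\,(C_\La\cap C^{(i)}).
$$

\begin{prop}\label{span}
\begin{enumerate}
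\item Let $\La$ be a lattice, $S\subseteq\{1,\ldots,k\}$ and $T_S=\prod_{j\in S}T_j$. If $f\in C$ depends only on $(F_j)_{j\in S}$, then $f\in C_{T_S^m\La}$ for all large $m$.
\item We have $C=\sum_\Gamma C_\Gamma$ and $D=\sum_\Gamma D_\Gamma$, where $\Gamma$ runs over all lattices.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $R_m$ be the set of pairs $(F,F')$ such that $f(F)\neq f(F')$ while each tiling $T_j^m\La$, $j\in S$, takes the same value at $F$ and $F'$. It is closed in $X\times X$. Since $T_j^m\La=(\La\cap F_j)+\pi^m\La$, the sets $R_m$ decrease. A pair lying in all of them would have $F_j=F'_j$ for $j\in S$, which is impossible. By compactness $R_m$ is empty for large $m$. Finally, each $T_j^m\La$ with $j\in S$ is constant on the tiles of $T_S^m\La$, by Lemma \ref{tilings}(1),(2) and commutativity. Hence so is $f$.

2. With $f$ and $m$ as in 1, put $\la=T_S^m\La$. Then $f$ is the finite sum of the functions $f\cdot\one_{\{\la=\Gamma\}}$, where $\Gamma$ runs over the values of $\la$. The term indexed by $\Gamma$ lies in $C_\Gamma$. It depends only on $(F_j)_{j\in S}$, because $f$ and $\la$ do. Now take for $S$ the whole set, and then the complement of each $\{i\}$.
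\end{proof}

\begin{prop}\label{glue}
Suppose given a linear map $\nu_\La:C_\La\to L$ for every lattice $\La$. Assume that
\begin{equation}\label{compat}
\nu_{\La'}(\one_{B(\La,F)})=\nu_\La(\one_{B(\La,F)})\quad\text{whenever $\La'$ is an $F$-step from $\La$.}
\end{equation}
Then there is a linear map $\mu:C\to L$ extending all the $\nu_\La$.
\end{prop}

\begin{proof}
For a tiling $\la$, define $\nu_\la:C_\la\to L$ by $\nu_\la(\one_B)=\nu_\La(\one_B)$, where $\La$ is the value of $\la$ on the tile $B$. By (\ref{compat}), $\nu_{\la'}$ extends $\nu_\la$ whenever $\la\to\la'$. Put $T=T_1\cdots T_k$. For a fixed lattice $\La$, the maps $\nu_{T^m\La}$, $m\geq0$, extend one another. By Proposition \ref{span}(1) they define a linear map $\mu_\La:C\to L$ extending $\nu_\La$. We show that it does not depend on $\La$.

Suppose first that $\La'$ is an $F$-step from $\La$. Let $\la$ be equal to $\La'$ on $B=B(\La,F)$ and to $\La$ elsewhere. Then $\La\to\la$, so $T^m\La\to T^m\la$ by Lemma \ref{tilings}(3). Moreover $T^m\la$ and $T^m\La'$ agree on $B$. If $f\in C$ is supported in $B$ and $m$ is large, we get
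$$
\mu_\La(f)=\nu_{T^m\La}(f)=\nu_{T^m\la}(f)=\nu_{T^m\La'}(f)=\mu_{\La'}(f).
$$

Now let $\La,\La'$ be arbitrary. By this and Lemma \ref{connected}, every $F\in X$ has a neighbourhood such that $\mu_\La$ and $\mu_{\La'}$ agree on the functions supported in it. The space $X$ has a finite partition into open sets, each contained in such a neighbourhood. Hence $\mu_\La=\mu_{\La'}$.
\end{proof}

\subsection{Harmonicity at a vertex}

Put $\chi_\si=\one_{U(\si)}$. By Lemma \ref{words}, $\chi_\si\in C_\La$ whenever $\si$ is adjacent to $\La$. For a cell $\tau$, let $[a_1,\ldots,a_k]$ be the characteristic function of the (possibly empty) set of flags with $\tau$-word $(a_1,\ldots,a_k)$. Let $E_\tau$ be the free abelian group on the arcs of $\tau$, modulo the sum of all the arcs.

\begin{lem}\label{wedge}
If $[\La]\in\tau$, the rule $a_1\wedge\cdots\wedge a_k\mapsto[a_1,\ldots,a_k]$ defines a homomorphism
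$$
\textstyle\bigwedge^kE_\tau\longrightarrow C_\La/D_\La .
$$
\end{lem}

\begin{proof}
The functions $[a_1,\ldots,a_k]$ lie in $C_\La$ by Lemma \ref{words}(1). It suffices to show that $D_\La$ contains
$$
[\ldots,a,a,\ldots],\qquad [\ldots,a,b,\ldots]+[\ldots,b,a,\ldots]\quad(a\neq b),\qquad \sum_a\,[a_1,\ldots,a_{k-1},a].
$$
In the first two cases let $i,i+1$ be the displayed positions, and in the third let $i=k$. By (\ref{count}), each function is the characteristic function of a set defined by prescribing the numbers $d_c(F_j)$ for all arcs $c$ and all $j\neq i$. It therefore lies in $C_\La\cap C^{(i)}$.
\end{proof}

\begin{prop}\label{local}
In the notation of Definition \ref{harm}, the functions $\chi_\si$ satisfy, in $C_\La/D_\La$,
\begin{itemize}
\item the relation {\rm(HC1)}, if $[\La]$ is a vertex of $\si$;
\item the relations {\rm(HC2)} and {\rm(HC3)}, if $[\La]$ is a vertex of $\si$ other than $v_j$;
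\item the relation {\rm(HC4)}, if $[\La]$ is a vertex of $\tau$.
\end{itemize}
In particular, their classes in $\Sp^k(M)$ satisfy all the relations {\rm(HC1)--(HC4)}.
\end{prop}

\begin{proof}
{\bf (HC1) and (HC4).} Let $\tau$ be any cell containing $[\La]$. For $v\in\tau$, let $p(v)\in E_\tau$ be the sum of the arcs on the path from $v$ to $[\La]$, with $p([\La])=0$. A full turn is zero in $E_\tau$, so the arcs on the path from $v$ to $v'$ add up to $p(v)-p(v')$.

Let $\si=(v_0,\ldots,v_k)$ be a pointed $k$-cell with vertices in $\tau$, and put $p_j=p(v_j)$. By Lemma \ref{words}(2), the class of $\chi_\si$ is the image, under the map of Lemma \ref{wedge}, of
$$
(p_k-p_0)\wedge\cdots\wedge(p_1-p_0)=\sum_{j=0}^k(-1)^j\;p_k\wedge\cdots\wedge\widehat{p_j}\wedge\cdots\wedge p_0 .
$$
As a function of $(v_0,\ldots,v_k)$, the right-hand side is the simplicial coboundary of the alternating cochain $(w_1,\ldots,w_k)\mapsto p(w_k)\wedge\cdots\wedge p(w_1)$ on $\tau$. So it is alternating, which gives (HC1), and it is a cocycle, which gives (HC4).

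\smallskip\noindent
{\bf (HC2) and (HC3).} Every cell in the relation contains $[\La]$. Applying (HC1) to each of them $j+1$ times multiplies all terms by the same sign and puts the moving vertex last. We may therefore assume $j=k$.

Let $Y$ be the set of flags satisfying the conditions in (\ref{U}) for $2\leq i\leq k$. For $F\in Y$, the reduction $\overline{F_1}$ with respect to $\La_0$ is a line in $\La_{k-1}/\pi\La_0$. If $\si'$ is obtained from $\si$ by replacing $\La_k$ with $\La'_k$, then
$$
U(\si')=\{F\in Y:\ \overline{F_1}\subseteq\La'_k/\pi\La_0\}.
$$
Sorting the flags of $U(\si)$ by the line $\overline{F_1}$ gives (HC3). The sum in (HC2) equals $N\one_Y$, where $N$ counts the subspaces of $\La_{k-1}/\pi\La_0$ of the prescribed dimension through a given line; this number is the same for all lines. The sum lies in $C_\La$, as its terms do, and it does not depend on $F_1$. Hence it lies in $D_\La$.

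\smallskip
The last assertion follows because $D_\La\subseteq D$, and because $k\geq1$ ensures that each relation has a vertex $[\La]$ of the required kind.
\end{proof}

\section{Main theorem}

Let $\h\in\Harm^k(M,L)$. For every lattice $\La$, define a linear map
$$
\nu_\La:C_\La\longrightarrow L,\qquad \nu_\La(\one_{B(\La,F)})=\h(\si(\La,F)).
$$
We first show that it determines $\h$ on all cells adjacent to $\La$.

\begin{prop}\label{star}
The map $\nu_\La$ vanishes on $D_\La$, and $\nu_\La(\chi_\si)=\h(\si)$ for every pointed $k$-cell $\si$ adjacent to $\La$.
\end{prop}

\begin{proof}
Let $f\in C_\La\cap C^{(i)}$, viewed as a function on the flags of $\La/\pi\La$. Group these flags into classes by forgetting their $i$-th term. Two flags in one class lift to flags of $V$ which differ only in their $i$-th term: lift the first to $F$, then replace $F_i$ by $F_{i-1}+Kx$ for a suitable $x\in\La\cap F_{i+1}$. So $f$ is constant on each class. The minimal cells of a class are exactly the terms of a relation (HC2), with $j=k+1-i$. Hence $\nu_\La(f)=0$.

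For $\si$ adjacent to $\La$, put $\delta(\si)=\nu_\La(\chi_\si)-\h(\si)$. Since $\nu_\La$ vanishes on $D_\La$, the function $\delta$ satisfies all the relations listed in Proposition \ref{local}. It vanishes on the minimal cells pointed at $[\La]$, by the definition of $\nu_\La$. Applying (HC3) for $j=k,k-1,\ldots,1$ in turn writes its value on any cell pointed at $[\La]$ as a sum of values on such minimal cells, so this value is zero. By (HC1), $\delta$ then vanishes on every pointed $k$-cell containing $[\La]$.

Finally, suppose that $\si$ is adjacent to $\La$ and does not contain $[\La]$. Apply (HC4) to $\si\cup\{[\La]\}$, pointed at the same vertex as $\si$. Every face other than $\si$ contains $[\La]$, so $\delta(\si)=0$.
\end{proof}

\begin{theo}\label{main}
For $0\leq k\leq n$, the map
$$
\Hom_M(\Sp^k(M),L)\longrightarrow\Harm^k(M,L),\qquad \ph\longmapsto\h_\ph,\qquad\h_\ph(\si)=\ph(\chi_\si),
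$$
is an isomorphism of $M[G]$-modules.
\end{theo}

\begin{proof}
For $k=0$, the space $X$ is a point, $\chi_\si=1$ and $\Sp^0(M)=M$. The building is connected, so (HC4) says that a harmonic cochain is constant. Both sides are thus $L$.

Let $k\geq1$. By Proposition \ref{local}, $\h_\ph$ is harmonic. The map $\ph\mapsto\h_\ph$ is linear, and it is equivariant because $U(g\si)=gU(\si)$. It is injective because the functions $\chi_{\si(\La,F)}=\one_{B(\La,F)}$ span $C$, by Proposition \ref{span}(2).

For surjectivity, let $\h$ be harmonic and form the maps $\nu_\La$. If $\La'$ is an $F$-step from $\La$, then $\si(\La,F)$ is adjacent to $\La'$, and Proposition \ref{star} gives
$$
\nu_{\La'}(\one_{B(\La,F)})=\h(\si(\La,F))=\nu_\La(\one_{B(\La,F)}).
$$
By Proposition \ref{glue}, the $\nu_\La$ have a common extension $\mu:C\to L$. It vanishes on each $D_\La$, hence on $D$ by Proposition \ref{span}(2), so it induces a linear map $\ph:\Sp^k(M)\to L$. For any $\si$, pointed at $[\La]$ say, Proposition \ref{star} gives $\h_\ph(\si)=\nu_\La(\chi_\si)=\h(\si)$.
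\end{proof}

\begin{rem}
Let $\La=O^{n+1}$ and let $F$ be the flag fixed by $P_{J_k}$. In the notation of \cite{AA}, $\si(\La,F)$ is the standard pointed cell $\si_{J_k}$ with stabilizer $B_{J_k}$, and $B(\La,F)=B_{J_k}P_{J_k}/P_{J_k}$. The inverse of our map is therefore determined by $\ph(g\chi_{B_{J_k}P_{J_k}})=\h(g\si_{J_k})$ for $g\in G$. This is the formula of \cite{AA}, so the two isomorphisms coincide.
\end{rem}

\end{document}
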